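\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{chessboard}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Force}{\mathrm{Force}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Trap}{\mathrm{Trap}}
\begin{document}

\title{Mate-in-$n$ in infinite chess is decidable by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Brumleve, Hamkins and Schlicht proved that one can decide whether a player can force mate in $n$ moves from a finite position of infinite
chess, and that optimal play is computable. Their two proofs rest on the decidability theorems for automatic structures and for Presburger
arithmetic. We give a short proof from first principles, which also covers their results on stalemate and repetition. It uses no automata and
no quantifier elimination. The idea is that a position made of widely separated clusters of pieces can be stretched or shrunk without changing
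the answer. One application of the pigeonhole principle carries this invariance through a quantifier, and shrinking then makes every search
finite. The proof also gives an explicit bound, independent of the number of pieces, on how far the winner needs to move.
\end{abstract}

Infinite chess has the pieces and moves of ordinary chess, but its board is all of $\Z\times\Z$, and play may start from any arrangement of
the pieces. We are concerned with positions having finitely many pieces, the setting of Stanley's question \cite{Stanley} whether an algorithm
can tell if White wins.

The \emph{mate-in-$n$} problem is the bounded form of that question: given a position, a player and a number $n$, can the player force a win
using at most $n$ moves of her own? Figure~\ref{fig} shows a family of small instances, to which we return at the end.

\begin{figure}[h]
\centering
\chessboard[maxfield=o9,boardfontsize=11pt,label=false,showmover=false,
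  borderleft=false,borderright=false,bordertop=false,borderbottom=false,margin=false,
  setwhite={Rf8,Rb6,Rd2,Rh4,Bm5,Kn5},addblack={Ke5}]
\caption{The black king is on $(0,0)$. White has rooks on $\pm(1,3)$ and $\pm(3,-1)$, a bishop on $(t,0)$ and her king on $(t+1,0)$, and is to
move. For which $t\geq5$ can she mate in one?}\label{fig}
\end{figure}

The difficulty is that a single rook, bishop or queen may have infinitely many moves. Brumleve, Hamkins and Schlicht \cite{BHS}, settling a
conjecture of Evans and Hamkins, overcame it in two ways. They coded positions as strings and applied the decidability theorem for automatic
structures \cite{KN,BG}, and they observed that one can instead apply Presburger's theorem \cite{Presburger} on the theory of integer addition.
The second route, which is the one given in Poonen's survey \cite{Poonen}, is the simplest earlier proof we know. In both, the infinite
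branching is dealt with inside the quoted theorem. Here we shall deal with it directly and quote nothing.

We follow the rules of \cite{BHS}. Each side has at most one king. Pawns advance one square at a time and never promote, and there is no
castling. Endless play is drawn, but no rule stops the game on account of its length or of a repetition. If the player who is not on move is in
check in the starting position, then the game is over and that player has lost.

Two companion problems come from the same paper. The \emph{stalemate-in-$n$} problem asks whether the player can force a win or a stalemate
within $n$ moves. The \emph{draw-in-$n$-by-$k$-repetition} problem asks whether she can, within $n$ moves, win or bring the play into a family
of $k$ positions in which she is able to keep it forever.

\begin{maintheorem}[Brumleve, Hamkins, Schlicht]
There is an algorithm that decides the mate-in-$n$ problem of infinite chess, given the position, the player and $n$.
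\begin{enumerate}
\item From a mate-in-$n$ position, the winner has a computable strategy that mates as quickly as possible.
\item The loser has a computable strategy that postpones mate as long as possible. More generally, a player who can avoid mate for $k$ moves
from a given position can do so by a computable strategy.
\item The stalemate-in-$n$ and draw-in-$n$-by-$k$-repetition problems are decidable too, and have computable optimal strategies.
\end{enumerate}
\end{maintheorem}

Here is the idea. Write a position as an integer vector $a+tv$, where the scale $t$ is large compared with $a$. The pieces then sit in
clusters around the points of a coarse grid of mesh $t$. The vector $v$ assigns the pieces to grid points, and $a$ places them within their
clusters. We shall show that the answer does not depend on $t$, so long as $t$ is large and divisible enough. A long move may land far from
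every grid point, but by the pigeonhole principle it lands near a point of a finer grid, of mesh $t/j$ with $j$ bounded. It can therefore be
imitated at a neighboring scale. Once this invariance is known, any very long move can be shortened, and only finitely many need be examined.

We begin by writing the problems down; this step is essentially that of \cite{BHS}. A \emph{comparison} is a condition $\ell(x)=0$ or
$\ell(x)>0$ on an integer vector $x$, where $\ell(x)=c_0+c_1x_1+\dots+c_dx_d$ has integer coefficients. Its \emph{weight} is
$|c_0|+\dots+|c_d|$. Call a property \emph{basic} if it is a Boolean combination of comparisons of weight at most $4$, and \emph{linear} if it
is built from comparisons by Boolean connectives and quantifiers over $\Z$.

Fix the list of the $r$ pieces in the given position; play never adds to it. A position is then a vector in $\Z^{3r+1}$. One entry, $0$ or $1$,
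records the turn. Each piece has an entry, $0$ or $1$, saying whether it is on the board, and two coordinates, which are set to $0$ when it is
captured. Pieces on the board must occupy distinct squares. These conditions are basic.

So are the rules. A step of a king, knight or pawn from $(x,y)$ to $(x',y')$ is one of finitely many alternatives $x'-x=c$, $y'-y=c'$ with
$|c|,|c'|\leq2$, a pawn having one list for capturing and another for advancing. A rook, bishop or queen travels between distinct squares that
give the same value to an appropriate one of the functions $x$, $y$, $x+y$, $x-y$. It is blocked when some piece on the board shares that value
and has a coordinate strictly between the corresponding coordinates of the two squares. Hence it is basic to say that one piece attacks
another, or that a player is in check. The relation $p\to q$, that a legal move leads from position $p$ to position $q$, is now a finite
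disjunction over the choice of a piece of the player to move and of the enemy piece it captures, if any. Each case says that the piece makes a
permitted, unblocked move; that the captured piece stood on the destination and is removed; that the turn passes and nothing else changes; and
that in neither $p$ nor $q$ is the player who is not on move in check. Thus $p\to q$ is basic.

By symmetry, let the designated player be White. She can ensure that there is a next position and that it has the property $P$ exactly when
\begin{align*}
\Force[P](p):\quad &\exists q\,\bigl(p\to q\wedge P(q)\bigr),\ \text{ and}\\
&\text{if Black is to move in $p$, then }\forall q\,\bigl(p\to q\Rightarrow P(q)\bigr).
\end{align*}
Given a \emph{goal} $G$, that is, a property of positions, put
\[ G_0=G,\qquad G_{m+1}=G\vee\Force[G_m]. \]
By induction, $G_m(p)$ says that White can force the goal from $p$ within $m$ half-moves, a half-move being a move by either player. To allow
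White $n$ moves of her own, take $m=2n$ if she starts and $m=2n+1$ if Black does. If $G$ is linear, then so is every $G_m$.

For mate-in-$n$ the goal is $\Win(p)$: Black is in check, and either White is to move, or White is not in check and there is no $q$ with
$p\to q$. For stalemate-in-$n$ we admit also the positions with neither side in check and no legal move. For repetition, let
$K=(q_1,\dots,q_k)$ be a list of positions, and write $K(p)$ for $p=q_1\vee\dots\vee p=q_k$. White can keep the play in $K$ forever, from each
of its members, exactly when
\[ \Trap(K):\quad \Force[K](q_1)\wedge\dots\wedge\Force[K](q_k). \]
The goal is then $\exists K\,G^K$, where $G^K(p)$ is $\Win(p)\vee(\Trap(K)\wedge K(p))$. If one prefers that White name the family before play
begins, the question is instead whether $\exists K\,(G^K)_m(p)$. In every case, our problem asks whether $p$ has a linear property whose
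description we can compute from the input.

We come to the new part of the argument. For an integer vector $a$, let $\|a\|=\max(1,|a_1|,\dots,|a_d|)$. For an integer $N\geq2$, say that a
property $P$ of vectors in $\Z^d$ is \emph{$N$-stable} if, for each $a,v\in\Z^d$,
\begin{center}
$P(a+tv)$ has the same truth value for all multiples $t$ of $N!$ with $t>N\|a\|$.
\end{center}
Notice that $v$ is unrestricted. An $N$-stable property remains so if we increase $N$, rename variables or add unused ones, and Boolean
combinations of $N$-stable properties are $N$-stable. A comparison of weight at most $N$ is $N$-stable. Indeed, $\ell(a+tv)=\ell(a)+tc$ for an
integer $c$ independent of $t$, and $|\ell(a)|\leq N\|a\|<t$, so the sign is that of $c$ if $c\neq0$ and that of $\ell(a)$ otherwise. Only
quantifiers remain.

\begin{lemma}\label{lem}
Suppose that $P(x,y)$ is $N$-stable, where $x\in\Z^d$ and $y\in\Z$.
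\begin{enumerate}
\item[(a)] The property $\exists y\,P(x,y)$ is $2N^2$-stable.
\item[(b)] If $P(x,y)$ holds for some $y$, then it holds for one with $|y|\leq(N+1)!\,\|x\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $M=2N^2$ and fix $a,v\in\Z^d$. Let $t$ and $t'$ be consecutive multiples of $M!$, in either order, both greater than $M\|a\|$; thus
$t\leq2t'$. It is enough to turn a witness $y$ for $a+tv$ into a witness for $a+t'v$.

Two of the $2N+1$ numbers $0,y,2y,\dots,2Ny$ have remainders modulo $t$ that differ by less than $t/(2N)$. Subtracting, we obtain integers $j$
and $w$ with
\[ 1\leq j\leq 2N\qquad\text{and}\qquad |jy-tw|<\frac{t}{2N}. \]
Let $s=t/j$ and $s'=t'/j$. Both exceed $N\|a\|$, and both are multiples of $N!$, because $j\cdot N!=(N-1)!\cdot jN$ divides $M!$. The integer
$b=y-sw$ satisfies $N|b|<s/2\leq s'$. So $s$ and $s'$ both exceed $N\|(a,b)\|$. Since $P$ holds at
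\[ (a,b)+s\,(jv,w)=(a+tv,\;y), \]
by stability it also holds at
\[ (a,b)+s'(jv,w)=(a+t'v,\;b+s'w). \]

(b) Write a witness as $y=\pm(b+t)$, where $0\leq b<N!$ and $t\geq0$ is a multiple of $N!$, so that $(x,y)=(x,\pm b)+t\,(0,\pm1)$. The number
$T=N\cdot N!\,\|x\|$ is a multiple of $N!$ greater than $N\|(x,\pm b)\|$. If $t>T$, stability lets us replace $t$ by $T$. So there is a witness
with $|y|<N!+T\leq(N+1)!\,\|x\|$. \qed
\end{proof}

The main theorem follows. By recursion on the description of a linear property, we compute both an $N$ for which it is $N$-stable and an
algorithm that decides it. Comparisons and connectives are immediate. For $\exists y\,P(x,y)$, part (a) supplies the new $N$, and by part (b) we
need only run the algorithm for $P$ on the finitely many $y$ with $|y|\leq(N+1)!\,\|x\|$. A universal quantifier is $\neg\exists\neg$. Thus all
three problems are decidable, uniformly in the position, $n$ and $k$.

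The strategies are the usual ones, as in \cite{BHS}. For any of our goals $G$, let the \emph{rank} of $p$ be the least $m$ with $G_m(p)$, which
we can compute whenever it exists. At a position of rank $m>0$, White searches for a move to a position satisfying $G_{m-1}$ and plays it; if it
is Black's turn, all his moves lead to such positions. The rank falls at each half-move, so White reaches the goal as quickly as can be
guaranteed. Suppose on the other hand that $G_m(p)$ fails, with $m>0$. Then $p$ does not meet the goal. If it is White's turn, all her moves
lead to positions where $G_{m-1}$ fails. If it is Black's turn and the game is not over, he has such a move, and he finds one by search. In this
way Black keeps White from the goal for $m$ half-moves whenever that is possible, and taking $m$ one less than the current rank gives the
longest resistance. With $G=\Win$ this proves statements 1 and 2, and with the other goals it proves statement 3. In the repetition problem
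White also finds a suitable $K$ by search, on arrival or before play as the case may be, and once inside it she always moves to a member of that
same $K$. The main theorem is proved. \qed

\medskip

Lemma~\ref{lem} does not mention chess, and in deciding all linear properties we have reproved Presburger's theorem along the way. The saving
over the standard proofs, surveyed in \cite{Haase}, is that we never construct a representation of the set that a quantifier defines.
Quantifier elimination \cite{Presburger,Cooper} enlarges the language by congruences, and then normalizes and rewrites the formula at each
quantifier. The automata method codes tuples as padded strings, builds machines for the atomic relations, and passes through product and subset
constructions. Here all that one needs to know about the set is a single number, which goes from $N$ to $2N^2$. The plan of deciding additive
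statements by bounding their quantifiers is an old one, developed in particular by Ferrante and Rackoff \cite{FR}, who compare tuples through
families of linear inequalities and congruences. The pigeonhole step is Dirichlet's approximation argument, and Frank and Tardos \cite{FT} used
Diophantine approximation in a related way, to shrink a vector while keeping the signs of small linear forms. What we believe to be new is the
notion of stability and its direct passage through a quantifier.

The argument applies to any pieces that have finitely many leaps and finitely many directions of travel, in any finite dimension, since their
moves are linear relations. It therefore also yields the higher-dimensional corollary of \cite{BHS}. It does not answer Stanley's question,
because a won position need not be mate-in-$n$ for any $n$ \cite{EH}. Nor does it apply to infinitely many pieces, with which chess can
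simulate every open Gale--Stewart game \cite{BT}. It does, however, say how far one has to look.

\begin{corollary}
Suppose that all the pieces stand in $[-R,R]^2$, where $R\geq1$, and that White is to move, has not yet won, and can mate in at most $n$ moves.
Then she can do so starting with a move whose destination has coordinates of absolute value at most $(3^{16^n})!\,R$, however many pieces there
are.
\end{corollary}

\begin{proof}
Once the moving piece and the captured piece, if any, are chosen, each entry of a successor of $p$ is $0$, $1$, an entry of $p$, or a coordinate
of the destination $(y_1,y_2)$. Such a substitution preserves $N$-stability, since it takes $a+tv$ to some $a'+tv'$ with $\|a'\|\leq\|a\|$. A
quantifier over moves thus costs only a finite disjunction or conjunction and two integer quantifiers. Basic properties are $4$-stable, and each
integer quantifier squares $2N$. As $\Win_m$ has $m+1$ nested quantifiers over moves, it is $N$-stable with $2N=8^{4^{m+1}}$. White's $n$th move
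is half-move $2n-1$, so she needs a move into $\Win_m$ for $m=2n-2$. Applying Lemma~\ref{lem} to $y_1$ and then to $y_2$, we find one with
\[ |y_1|,\,|y_2|\;\leq\;(N+1)!\,(2N^2+1)!\,R\;\leq\;(4N^2)!\,R, \]
and $4N^2=(\sqrt8)^{16^n}\leq3^{16^n}$. \qed
\end{proof}

Finally, in Figure~\ref{fig} White mates in one exactly when $t$ is even. The rooks guard all eight neighbors of the black king, so for even $t$
the bishop mates on $(t/2,t/2)$. For odd $t$ the bishop is on the wrong color, and only a rook can give check. The rook on $(1,3)$ would have to
go to $(0,3)$ or $(1,0)$, and either way the king escapes to $(1,0)$; the other three rooks fare likewise. So the divisibility condition in the
definition of stability cannot be dropped, however distant the clusters may be. The mating square, too, is as far as it can be from the grid of
mesh $t$, yet lies on the grid of mesh $t/2$. This is the case $j=2$ of the lemma.

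\end{document}
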